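\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bq{\mathbb Q}
\newcommand\bz{\mathbb Z}
\newcommand\bp{\mathbb P}
\newcommand\bk{\Bbbk}
\newcommand\sco{\mathcal O}
\newcommand\ck{\mathcal K}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title{Section rings of $\bq$-divisors on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the generators and relations of the section ring of any $\bq$-divisor on any normal projective surface in characteristic zero, whether or not the ring is finitely generated. The number of minimal generators in degree $d$ is eventually periodic, and the number of relations and all higher Betti numbers are eventually quasi-polynomial. In the finitely generated case we give degree bounds that are sharp up to an additive constant. For Hilbert modular forms of non-parallel weight over a real quadratic field, we identify the generators of large degree with the indecomposable totally positive elements at the cusps.
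\end{abstract}

\maketitle

\section{Introduction}

A $\bq$-divisor $D$ on a normal projective variety $X$ has a \textbf{section ring} $R(X,D):=\bigoplus_{d\ge0}H^0(X,\lfloor dD\rfloor)$, and a basic problem is to present this ring. The model is the theorem of Noether and Petri on canonical curves. Voight and Zureick-Brown \cite{VZB} extended it to stacky curves, and O'Dorney \cite{OD} treated all $\bq$-divisors on $\bp^1$. In higher dimension much of the work concerns ample adjoint divisors; see \cite{BL} and \cite{CP} for recent theorems and counterexamples.

Landesman, Ruhm and Zhang \cite{LRZ} bounded the degrees of generators and relations for all $\bq$-divisors on minimal rational surfaces, in terms of the coefficients and degrees of the components. With Hilbert and Siegel modular forms in mind, they asked for a description of the generators and relations on an arbitrary rational surface \cite[Section 5]{LRZ}.

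The main obstacle is that these rings need not be finitely generated, as Zariski \cite{Zar} showed on a blow-up of the plane. Zariski asked whether the Hilbert function is nevertheless a polynomial plus an eventually periodic function. Cutkosky and Srinivas \cite{CS} proved that it is in characteristic zero, and that it need not be in characteristic $p$. Their theorem concerns only the dimensions of the graded pieces.

In this paper we prove the corresponding theorem for the multiplicative structure, and so answer the question of \cite{LRZ} for all surfaces in characteristic zero. We work over an algebraically closed field $\bk$ of characteristic zero.

\subsection{Main Results and Outline}

For a section ring $R$, let $V:=R_+/R_+^2$ be the space of minimal generators. Write $g(d)$ and $r(d)$ for the numbers of minimal generators and minimal relations of degree $d$, and put $\beta_p(d):=\dim\Tor^R_p(\bk,\bk)_d$.

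\begin{thm}\label{thm:main}
Let $D$ be any $\bq$-divisor on a normal projective surface $X$, and let $R=R(X,D)$. There is an integer $\ell\ge1$ with the following properties.
\begin{enumerate}
\item The function $g(d)$ is eventually periodic with period $\ell$.
\item The function $r(d)-\dim(\Sym^2V)_d$ is eventually periodic with period $\ell$.
\item For each $p\ge1$, the function $\beta_p(d)$ is eventually a quasi-polynomial with period $\ell$, and $\beta_p(d)=\dim(V^{\otimes p})_d+O(d^{p-2})$. If $R$ is not finitely generated, its degree is exactly $p-1$.
\item For $c\gg0$, let $S$ be the polynomial ring on the minimal generators of degree at most $c$, and let $y_1,y_2,\dots$ be the other minimal generators. The relations of $R$ are generated by one relation
\[
y_iy_j=s_0+\textstyle\sum_l s_ly_l\qquad(s_0,s_l\in S_+)
\]
for each $i\le j$, together with $S$-linear relations among $1,y_1,y_2,\dots$. The minimal number of these linear relations in degree $d$ is eventually periodic with period $\ell$.
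\end{enumerate}
\end{thm}

Our second result bounds the degrees when $R$ is finitely generated. Let $X$ be smooth, let $D$ be big, and let $P$ be the positive part of its Zariski decomposition. Let $E_1,\dots,E_m$ be the connected components of the union of the curves $C$ with $P\cdot C=0$. Let $N_t$ be the least $d\ge1$ such that $dP$ is integral near $E_t$ and $\sco(\lfloor dP\rfloor)$ is trivial on every infinitesimal neighborhood of $E_t$, with $N_t=\infty$ if there is none. Put $N:=\max(1,N_1,\dots,N_m)$. The bounds also involve an integer $e$, introduced in Definition~\ref{defn:frame}, which can be bounded using only the coefficients of $P$, numerical classes and the ample cone (Remark~\ref{rem:numerical}).

\begin{thm}\label{thm:bounds}
The ring $R(X,D)$ is finitely generated if and only if $N<\infty$. In that case put $\omega:=\max(N,8e)+4e$. Then $R(X,D)$ is generated in degrees at most $\omega$, its relations are generated in degrees at most $2\omega$, and $\beta_p(d)=0$ for $d>p\omega$. If $N\ge4e$, there is a minimal generator of degree $N$.
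\end{thm}

\begin{rem}
The finiteness criterion is essentially Zariski's. Example~\ref{eg:cubic} gives integral divisors of one numerical type on rational surfaces with $e=3$ and $N$ arbitrary. For large finite $N$ they have a minimal generator of degree $N$ and a minimal relation of degree $2N-2$. So both bounds are sharp up to an additive constant, and the bounds of \cite{LRZ} have no purely numerical extension to blow-ups.
\end{rem}

The proof of Theorem~\ref{thm:main} works in any dimension under a hypothesis that is automatic on surfaces.

\begin{thm}\label{thm:higher}
Let $P$ be a nef and big $\bq$-Cartier $\bq$-divisor on a normal projective variety $X$. Suppose that $P$ is numerically trivial on its augmented base locus and on the singular locus of $X$. Then the conclusions of Theorem~\ref{thm:main} hold for $R(X,P)$.
\end{thm}

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:finite} we replace $R$ by a differential graded algebra whose graded pieces have bounded dimension, and deduce Theorem~\ref{thm:bounds}. Section~\ref{sec:general} proves Theorems~\ref{thm:main} and~\ref{thm:higher}. Section~\ref{sec:hilbert} treats modular forms, and Section~\ref{sec:questions} lists some questions.

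\subsection{Modular Forms}

Let $F$ be a totally real field of degree $n\ge2$, let $\Gamma\subset\mathrm{SL}_2(F)$ be a congruence subgroup, and let $\kappa=(\kappa_1,\dots,\kappa_n)$ be positive integers with even sum. At a cusp $c$, the nonconstant terms of a Fourier expansion are indexed by the set $\Lambda_c$ of totally positive elements of a lattice in $F$. The stabilizer of $c$ acts on $\Lambda_c$ through a group $U_c$ of totally positive units. An element of $\Lambda_c$ is \textbf{indecomposable} if it is not a sum of two elements of $\Lambda_c$.

\begin{thm}\label{thm:hilbert}
The conclusions of Theorem~\ref{thm:main} hold for the ring of Hilbert modular forms $R=\bigoplus_{d\ge0}M_{d\kappa}(\Gamma)$.

Suppose also that $\epsilon\mapsto\prod_i\epsilon_i^{\kappa_i}$ is injective on totally positive units, as it is whenever $n=2$ and $\kappa_1\ne\kappa_2$. Then, for $d\gg0$, a form $f\in R_d$ is a polynomial in elements of $R$ of lower degree if and only if its Fourier coefficients vanish at all indecomposable indices at all cusps. Moreover,
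\[
g(d)=\sum_c\#\bigl(\{\text{indecomposable elements of }\Lambda_c\}/U_c\bigr)\qquad(d\gg0).
\]
\end{thm}

For example, take $F=\bq(\sqrt5)$, $\Gamma=\mathrm{SL}_2(\sco_F)$ and $\kappa_1\ne\kappa_2$. There is one cusp and one orbit of indecomposables. So the ring needs exactly one new generator, and $d/2+O(1)$ new relations, in each large degree $d$.

\section{Notation}\label{sec:notation}

We write $\{D\}:=D-\lfloor D\rfloor$. The \textbf{divisor} of a nonzero $f\in R(X,D)_d$ is the effective $\bq$-divisor $\dv f+dD$.

An \textbf{algebra} means a bigraded $\bk$-algebra $A=\bigoplus_{i,d\ge0}A_{i,d}$, graded-commutative in $i$, with a differential $\partial$ that lowers $i$ by one, preserves $d$ and satisfies the Leibniz rule. We require $A_{*,0}=\bk$ and $\dim A_{*,d}<\infty$. We call $d$ the degree and $i$ the homological degree. Subscripts such as $+$, $\le c$ and $>c$ refer to the degree. The shift $\sigma$ raises homological degree by one, and $\Lambda$ and $T$ denote the free graded-commutative and tensor algebras.

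The homology of the bar construction $T(\sigma A_+)$ is $\Tor^A:=\Tor^A(\bk,\bk)$. Put
\[
\ck_j(A):=\ker\bigl(\sigma\colon H_j(A_+)\to\Tor^A_{j+1}\bigr).
\]
Both are invariant under quasi-isomorphism. A \textbf{minimal model} is a quasi-isomorphism $\Lambda W\to A$ with $\partial W\subset\Lambda^{\ge2}W$. One is built by induction on $d$, adjoining the degree $d$ homology of the mapping cone. The following two lemmas are standard in spirit; see \cite{Avr,FHT} for background.

\begin{lem}\label{lem:models}
Let $\Lambda W$ be a minimal model of $A$.
\begin{enumerate}
\item[(a)] $\Tor^A\cong\Lambda(\sigma W)$ as bigraded vector spaces.
\item[(b)] $\ck_j(\Lambda W)$ consists of the classes of the $j$-cycles in $\Lambda^{\ge2}W$.
\item[(c)] Let $\Lambda W'$ be a minimal model of the Koszul complex over $A$ on finitely many elements of $A_{0,*}$ with degrees in $[1,c]$. Then $W'_{>c}\cong W_{>c}$.
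\end{enumerate}
\end{lem}

\begin{proof}
Consider any algebra of the form $\Lambda W$, minimal or not, and let $H(W)$ be the homology of the linear part of $\partial$. Filter the bar construction by total word length in $W$. The $p$th graded piece has homology $\Lambda^p(\sigma H(W))$, spanned by shuffle products of $p$ primitive elements. Let $\psi$ be deconcatenation followed by the shuffle product. It is a filtered chain map, and it acts on this homology by $2^p$. So the spectral sequence degenerates and $\Tor\cong\Lambda(\sigma H(W))$. This gives (a).

For a cycle $z$ we have $\psi(\sigma z)=2\sigma z$. If $z\in\Lambda^{\ge2}W$, then $\sigma z$ is a boundary, since $2$ is not an eigenvalue of $\psi$ on the homology of the second step of the filtration. Otherwise the linear part of $z$ detects $\sigma z$. This gives (b).

The Koszul complex in (c) is quasi-isomorphic to an algebra $\Lambda(W\oplus W'')$ with $W''$ in degrees at most $c$. Hence $\Lambda(\sigma W')\cong\Lambda(\sigma H(W\oplus W''))$, and comparing dimensions degree by degree gives (c).
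\end{proof}

We use homotopy transfer in the following form \cite{Kad,Mer}. A contraction of $A_+$ onto $H:=H(A_+)$ defines operations $m_k\colon H^{\otimes k}\to H$ for $k\ge2$, preserving degree and raising homological degree by $k-2$. Each is a finite signed sum of composites of the product and the maps of the contraction. Applying these operations to consecutive blocks gives a differential on $T(\sigma H)$ with homology $\Tor^A$, compatibly with the map $\sigma$. A morphism of algebras, or a zigzag whose backward arrows are quasi-isomorphisms, induces an $A_\infty$-morphism $(f_k)_{k\ge1}$, with $f_1$ the map on homology.

\begin{lem}\label{lem:massey}
Suppose $\ck_j(A)=0$ for $j<i$. Then all operations $m_k$ with values in $H_j$, $j<i$, vanish; $\ck_i(A)$ is spanned by the values of the $m_k$ in $H_i$; and $\Tor^A_p\cong T(\sigma H)_p$ for $p\le i$.
\end{lem}

\begin{proof}
The first claim follows from the second for smaller $i$. Given the first, the differential of $T(\sigma H)$ vanishes in homological degrees at most $i+1$. On a tensor of homological degree $i+2$ and length $k$ it is $\pm m_k$, since proper blocks contribute zero. The other two claims follow.
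\end{proof}

\section{Finitely Generated Section Rings}\label{sec:finite}

\subsection{A Small Model for the Section Ring}

This subsection does not assume finite generation.

\begin{defn}\label{defn:frame}
Let $P$ be a nef $\bq$-divisor on a smooth projective variety $X$. A \textbf{frame} is a pair $(e,Z)$, where $e\ge1$ is an integer with $eP$ integral and $Z$ is an effective divisor on which $P$ is numerically trivial, such that $B:=eP-Z$ is ample and base point free, and $B-K_X-\{dP\}$ is ample for all $d\in\bz$.
\end{defn}

\begin{lem}\label{lem:frames}
Every nef and big $\bq$-divisor on a smooth projective surface has a frame. In Theorem~\ref{thm:higher}, let $X_0$ be the union of the augmented base locus and the singular locus. Then the pullback of $P$ to some resolution of $X$ has a frame, with $Z$ lying over $X_0$.
\end{lem}

\begin{proof}
There are only finitely many divisors $\{dP\}$. So it suffices to find an ample divisor $e_0P-Z_0$ with $Z_0$ effective and $P|_{Z_0}\equiv0$, and then take a multiple.

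On a surface, the curves $C$ with $P\cdot C=0$ are finite in number and have negative definite intersection matrix. Choose an effective $Z_0$ supported on them and negative on each. Write $P=H+F$ with $H$ ample and $F$ effective. For $e_0\gg0$, the divisor $e_0P-Z_0$ is big and positive on curves outside $F$, because $e_0H-Z_0$ is ample. It is also positive on the finitely many components of $F$. It is ample by Nakai's criterion.

In the second case, choose an ample $H$ and an integer $e_1$ such that $e_1P-H$ is Cartier and free outside $X_0$. Resolve $X$ and the base ideal by a composite $\mu$ of blow-ups over $X_0$. Write $\mu^*(e_1P-H)\sim M+F$ with $M$ free and $F$ effective over $X_0$. There is an effective $E$ over $X_0$ with $-E$ relatively ample. For $q\gg0$, the divisor $qe_1\mu^*P-(qF+E)\sim qM+(q\mu^*H-E)$ is ample.
\end{proof}

\begin{rem}\label{rem:numerical}
On a surface, suppose that $e_0P$ is integral, that $H=e_0P-Z_0$ is ample, and that $qH-K_X-\{dP\}$ is nef for all $d$, where $q\ge0$ is an integer. Reider's theorem \cite{Rei} shows that $(q+3)H$ is base point free. So one can take $e=(q+3)e_0$.
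\end{rem}

Fix a frame on a smooth variety $X$ of dimension $n$. Put $R:=R(X,P)$, $w:=n+2$ and $L_d:=\sco_X(\lfloor dP\rfloor)$. The ideals $J^j:=\bigoplus_dH^0(X,L_d(-jZ))$ satisfy $J^iJ^j\subset J^{i+j}$. We have
\[
\lfloor dP\rfloor-jZ-K_X=(B-K_X-\{dP\})+(j-1)B+(d-je)P.
\]
So for $j\ge1$ and $d\ge je$, Kodaira vanishing gives
\begin{equation}\label{eq:vanishing}
H^{>0}(X,L_d(-jZ))=0,\qquad (R/J^j)_d=H^0(jZ,L_d).
\end{equation}

Choose $x_0,\dots,x_n\in H^0(X,B)\subset R_e$ with no common zero as sections of $B$. Let $K=R\otimes\bigwedge\Xi$ be the Koszul complex on them, where $\Xi$ has dimension $n+1$ and degree $e$. The exact complex used below is a form of the Skoda complex \cite[Section 9.6.C]{Laz}.

\begin{prop}\label{prop:small}
There is a quasi-isomorphism of algebras $K\to A$ such that, for $d\ge we$ and $0\le i\le n+1$,
\[
A_{i,d}=H^0\bigl((w-i)Z,\,L_{d-ie}\bigr)\otimes\textstyle\bigwedge^i\Xi,
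\]
with product and differential induced from $K$. Moreover, $J^w_d\subset R_eR_{d-e}$ for $d\ge we$.
\end{prop}

\begin{proof}
Let $I$ be the part of $\bigoplus_iJ^{w-i}\otimes\bigwedge^i\Xi$ of degree at least $we$. It is an ideal of $K$, and it is stable under $\partial$ because $x_0,\dots,x_n\in J^1$. Its degree $d$ part is obtained by taking global sections of the exact Koszul complex of sheaves with terms $L_d(-wZ-iB)\otimes\bigwedge^i\Xi$. Since $L_d(-wZ-iB)=L_{d-ie}(-(w-i)Z)$, these terms have no higher cohomology by \eqref{eq:vanishing}. So $I$ is exact, which gives the last claim. Take $A=K/I$ and apply \eqref{eq:vanishing} again.
\end{proof}

\begin{lem}\label{lem:unit}
Let $Z'$ be a union of connected components of $Z$. Suppose that $a\ge we$, that $aP$ is integral near $Z'$, and that $L_a$ is trivial on $wZ'$. Then some $u\in R_a$ generates $L_a$ on $wZ'$ and vanishes on $w(Z-Z')$. For all $d$ and all $j\le w$, multiplication by $u$ is an isomorphism $H^0(jZ',L_d)\to H^0(jZ',L_{d+a})$.
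\end{lem}

\begin{proof}
The element exists by \eqref{eq:vanishing}, and $L_a\otimes L_d=L_{d+a}$ near $Z'$.
\end{proof}

\subsection{Bounding the Generators and Relations}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We have $R(X,D)=R(X,P)$ and $w=4$. The support of $Z$ is $\bigcup_tE_t$, because $B$ is ample. Write $Z=\sum_tZ_t$ accordingly.

The divisor of a nonzero $f\in R_d$, $d>0$, has intersection zero with each curve in $E_t$. So it either contains $E_t$ or is disjoint from it, and in the second case $d\ge N_t$. If $R$ is finitely generated, then $P$ is semiample \cite[Theorem 2.3.15]{Laz}, and therefore $N<\infty$.

Conversely, let $N<\infty$ and put $M=\max(N,8e)$. For each $t$, the least multiple of $N_t$ that is at least $4e$ is at most $M$. Let $u_t$ be the element of this degree given by Lemma~\ref{lem:unit} for $Z_t$. Let $A'$ be the Koszul complex over $A$ on $u_1,\dots,u_m$.

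The ideal $A_{\ge4e}$ is a direct sum of differential graded modules $A^{(t)}$, one for each $Z_t$. On $A^{(t)}$, the element $u_t$ acts injectively, with cokernel in degrees less than $\omega=M+4e$. So the Koszul complex of $A^{(t)}$ is quasi-isomorphic to the Koszul complex of this cokernel on the other $u$'s. The quotient $A/A_{\ge4e}$ also lies in degrees less than $\omega$. Hence $H_j(A')$ lies in degrees at most $\omega+jM\le(j+1)\omega$.

Since $\Tor^{A'}_p$ is a subquotient of $T(\sigma H(A'_+))_p$, it lies in degrees at most $p\omega$. By Lemma~\ref{lem:models}(a), the generators of homological degree $j$ in a minimal model of $A'$ have degree at most $(j+1)\omega$. The same holds for $R$, by two applications of Lemma~\ref{lem:models}(c). Lemma~\ref{lem:models}(a) now gives $\beta_p(d)=0$ for $d>p\omega$. The bounds on generators and relations follow from the standard formulas
\begin{equation}\label{eq:betti}
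\beta_1(d)=g(d),\qquad\beta_2(d)=r(d)+\dim(\textstyle\bigwedge^2V)_d.
\end{equation}

Finally, suppose $N=N_t\ge4e$. Then $u_t$ has degree $N$ and its divisor misses $E_t$. The divisor of every nonzero element of smaller positive degree contains $E_t$. So $u_t\notin R_+^2$.
\end{proof}

\begin{example}\label{eg:cubic}
We use Zariski's surfaces \cite{Zar}. Blow up twelve distinct points of a smooth plane cubic. Let $C$ be its strict transform, $H$ the pullback of a line, and $P=H+C$. Then $K_X\sim-C$, the divisor $P$ is nef and big, and $C$ is the only curve on which it has degree zero. Put $\eta=P|_C$ and $\nu=-C|_C$, of degrees $0$ and $3$. Since $H^1(C,j\nu)=0$ for $j>0$, the invariant $N$ is the order of $\eta$. It takes every value as the points vary.

The pair $(3,2C)$ is always a frame. Indeed, $B=P+2H$ and $B-K_X\sim2P+H$ are ample. Also $B=3H+C$ is free, because $H^1(X,3H)=0$ and $B|_C$ has degree $6$.

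For $d\ge1$ and $0\le j\le d$, the divisor $dP-jC=(d-j)P+jH$ is nef and big. By Kawamata--Viehweg vanishing, $H^0(dP-jC)\to H^0(C,d\eta+j\nu)$ is surjective. Multiplication of sections of two line bundles of degree at least $3$ on $C$ is surjective. We apply this for $2\le j\le7$, and Proposition~\ref{prop:small} to $H^0(dP-8C)$, to get
\[
H^0(dP-2C)\subset R_1R_{d-1}+R_3R_{d-3}\qquad(d\ge12).
\]
For $0<d<N$ we have $R_d=H^0(dP-C)$. So $g(d)=h^0(C,d\eta+\nu)=3$ for $12\le d<N$, including when $N=\infty$.

If $13\le N<\infty$, let $y$ be a minimal generator of degree $N-1$. By the inclusion above, $y^2$ lies in the ideal generated by $R_1$ and $R_3$. The resulting relation has degree $2N-2$. It is minimal because it contains the quadratic monomial $y^2$.
\end{example}

\section{Section Rings of Arbitrary Divisors}\label{sec:general}

We keep the frame and the algebra $A$ of Proposition~\ref{prop:small}.

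\subsubsection*{Idea of Proof}
As in \cite{CS}, we view the bundles $L_d|_{wZ}$ as points of a cyclic subgroup of an algebraic group. The structure constants of $A$ are then algebraic functions of the degrees, and so are all Massey products. A density argument shows that these products are spanned by those in which all arguments but one have bounded degree. Killing the part of bounded degree therefore kills them, in any given range of homological degrees. What remains behaves like a Golod ring, and its Betti numbers can be read off from its homology.

\subsection{Tame Algebras}

Put $Y=wZ$.

\begin{lem}\label{lem:group}
There are a commutative algebraic group $G$, a point $\gamma$ generating a dense subgroup, a line bundle $\mathcal P$ on $Y\times G$, and a morphism of line bundles on $Y\times G\times G$ with fibers $\mathcal P_g\otimes\mathcal P_h\to\mathcal P_{g+h}$, with the following property. There are identifications $\mathcal P_{d\gamma}=L_d|_Y$ under which this morphism is the natural map $L_a\otimes L_b\to L_{a+b}$.
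\end{lem}

\begin{proof}
Choose a finite subscheme $\Sigma\subset Y$ with $H^0(\sco_Y)\to H^0(\sco_\Sigma)$ injective. Line bundles on $Y$ trivialized along $\Sigma$ have no nontrivial automorphisms. They are parametrized by a group scheme locally of finite type, which carries a universal bundle \cite[Sections 8.1--8.3]{BLR}. This group is an extension of $\Pic_Y$ by a connected affine group.

Trivialize $L:=L_e|_Y$ along $\Sigma$. Since $L$ is numerically trivial, a power of it lies in the identity component \cite[Theorem 9.6.3]{Kle}. So the closure $G_1$ of the group generated by $L$ is of finite type. Let
\[
G=(G_1\times\bz)/\langle(L,-e)\rangle=\coprod_{0\le b<e}G_1\times\{b\},\qquad\gamma=(\sco_Y,1).
\]
Using the universal bundle, set $\mathcal P_{(M,b)}=M\otimes L_b|_Y$ for $0\le b<e$. On $Y\times G_1\times G_1$ there is a unique isomorphism, respecting trivializations, from the product of the two universal bundles to the pullback under the group law. Combine it with the maps $L_b\otimes L_{b'}\to L_{b+b'}$ and the equalities $L_{b+e}=L_e\otimes L_b$. Uniqueness gives the compatibility at multiples of $\gamma$.
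\end{proof}

Cutkosky and Srinivas proved the following \cite[Theorem 7]{CS}: \emph{if a cyclic subgroup of a connected commutative algebraic group in characteristic zero is Zariski dense, then so is each of its infinite subsets.} Let $\ell$ be the number of components of $G$. The component containing $d\gamma$ is determined by $d$ modulo $\ell$. Applying the theorem to $\ell\gamma$ gives:
\begin{equation}\label{eq:density}
\text{each dense open subset of $G$ contains $d\gamma$ for all large $d$.}
\end{equation}

\begin{defn}
A function $f\colon\bz_{\ge0}^k\to\bk$ is \textbf{tame} if there is a $c$ with the following property. Fix any of the variables at values at most $c$, and let the others, $(a_j)_{j\in I}$, range over the integers greater than $c$. Then $f=\Phi((a_j\gamma)_{j\in I})$, for a function $\Phi$ regular on an open subset of $G^I$ containing all these points.

A \textbf{tame space} is a graded vector space $\bigoplus_dM_d$ with a chosen basis of each $M_d$, such that $\dim M_d$ is finite and eventually periodic with period $\ell$. A degree-preserving multilinear map of tame spaces is \textbf{tame} if its structure constants are tame functions of the degrees of the arguments; constants with an index out of range are set to zero. An algebra is \textbf{tame} if its part in each homological degree is a tame space, and the differential and product are tame.
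\end{defn}

The constant $c$ can always be increased. Tame functions are closed under sums, products, fixing or shifting a variable, and substituting a sum of variables for a variable. So composites of tame multilinear maps are tame.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item[(a)] The algebra $A$ is tame.
\item[(b)] An algebra obtained from a tame one by freely adjoining finitely many variables of positive degree and positive homological degree, with any differential extending the given one, is tame.
\item[(c)] If $Q$ is tame, then each $H_j(Q_+)$ is a tame space, and the operations $m_k$ can be chosen tame.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Over a dense open $U\subset G$, the direct images of $\mathcal P|_{jZ\times G}$ for $j\le w$ are free on each component and commute with base change. Choose bases for them. By \eqref{eq:density} and Proposition~\ref{prop:small}, these give bases of $A_{i,d}$ for large $d$. Choose any bases for the remaining $d$.

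By Lemma~\ref{lem:group}, the structure constants for two factors of large degree come from regular functions on $\{(g,h):g,h,g+h\in U\}$. Multiplication by a fixed section of $\mathcal P_{a\gamma}$ is likewise regular on $\{h:h,h+a\gamma\in U\}$. This covers products with a factor of small degree. It also covers the differential, whose entries are the maps $H^0(jZ,L_d)\to H^0((j+1)Z,L_{d+e})$ given by $x_0,\dots,x_n$.

(b) In each homological degree the new algebra is a finite sum of shifts of the old spaces. Its operations are built from the old ones and from multiplication by fixed elements.

(c) Over the function field of each component of $G$, split each $Q_j$ into the boundaries, a complement to them in the cycles, and a complement to the cycles. By \eqref{eq:density}, for each $j$ the ranks are the generic ranks and the splitting specializes in all large degrees. Split arbitrarily in the other degrees. The resulting contraction is tame, and hence so are the $m_k$.
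\end{proof}

\begin{lem}\label{lem:span}
Let $v(a_1,\dots,a_k)\in\bk^q$ have tame coordinates, with all $a_j\ge1$. There is a $c'$ such that, for every $d$, the span of $\{v(a):\sum_ja_j=d\}$ is spanned by those $v(a)$ in this set for which some $k-1$ of the entries have sum at most $c'$.
\end{lem}

\begin{proof}
Let $c$ be as in the definition of tameness. Dividing the domain into finitely many pieces, we may fix the entries that are at most $c$ and the residues of the others modulo $\ell$. We then forget the fixed entries, so that all entries exceed $c$. We may assume $k\ge2$.

Write $a=(b,d-|b|)$, where $b$ has $k-1$ entries with sum $|b|$. Then $v(a)=\Phi(b\gamma,d\gamma)$. Here $\Phi$ is regular on an open subset of $G'\times G''$ containing all these points, $G'$ is a component of $G^{k-1}$, and $G''$ is a component of $G$.

Each $b$ gives a vector $\Phi_b=\Phi(b\gamma,-)$ with entries in $\bk(G'')$. Choose $b^1,\dots,b^\rho$ so that the $\Phi_{b^i}$ form a basis of the $\bk(G'')$-span of all the $\Phi_b$. The $(\rho+1)$-minors of the matrix
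\[
\bigl(\Phi_{b^1}(g),\dots,\Phi_{b^\rho}(g),\Phi(h,g)\bigr)
\]
vanish whenever $h=b\gamma$. These points are dense in $G'$, so the minors vanish identically. By \eqref{eq:density}, the vectors $v(b^i,d-|b^i|)$ are independent for all large $d$ in the relevant residue class. They therefore span every $v(a)$ with $\sum a_j=d$. Take $c'$ at least as large as all $|b^i|$ and the finitely many remaining values of $d$, and add the forgotten entries.
\end{proof}

\subsection{Killing Massey Products}

Let $\Lambda W$ be a minimal model of $A$. For $c\ge0$, the quotient $Q_c:=\Lambda W/(W_{\le c})=\Lambda(W_{>c})$ is again minimal.

\begin{lem}\label{lem:fiber}
Each $Q_c$ is quasi-isomorphic to a tame algebra.
\end{lem}

\begin{proof}
Order a homogeneous basis $v_1,\dots,v_q$ of $W_{\le c}$ by degree. We extend $\Lambda(v_1,\dots,v_j)$ to an algebra $C_j$ with homology $\bk$, starting from $C_0=\bk$. Write $\partial v_j=\partial u$ with $u\in C_{j-1}$. Then adjoin to $C_{j-1}$ both $v_j$ and a variable with differential $v_j-u$. In characteristic zero this does not change the homology.

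Put $\Lambda_c=\Lambda(W_{\le c})$. Both $C_q$ and $\Lambda W$ are semifree over $\Lambda_c$. So there are quasi-isomorphisms
\[
A\otimes_{\Lambda_c}C_q\longleftarrow\Lambda W\otimes_{\Lambda_c}C_q\longrightarrow\Lambda W\otimes_{\Lambda_c}\bk=Q_c.
\]
The algebra on the left is tame by Lemma~\ref{lem:tame}(b).
\end{proof}

The next lemma says that killing generators creates no new obstructions.

\begin{lem}\label{lem:surjective}
If $\ck_j(Q_c)=0$ for $j<i$, then $\ck_j(Q_c)\to\ck_j(Q_{c'})$ is surjective for all $j\le i$ and $c'\ge c$.
\end{lem}

\begin{proof}
We remove generators one at a time. So let $Q$ be minimal with $\ck_j(Q)=0$ for $j<i$, and let $x$ be a generator of least degree. Then $\partial x=0$. Put $Q'=Q/(x)$. We prove that $\ck_j(Q)\to\ck_j(Q')$ is onto by induction on $j\le i$. In particular we may assume $\ck_{j'}(Q')=0$ for $j'<j$. We use Lemma~\ref{lem:models}(b) throughout.

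Lift a decomposable $j$-cycle of $Q'$ to a decomposable element $z\in Q$. By minimality $\partial z$ has word length at least $3$. So $\partial z=xy$, where $y$ is decomposable and has homological degree less than $j$. Also $x\,\partial y=0$.

If $x$ is even, then $y$ is a cycle in $Q$, hence a boundary. If $x$ is odd, its annihilator is $(x)$; so $y$ is a cycle in $Q'$, hence a boundary there. In both cases $xy=x\,\partial u$ for some $u\in Q_+$. Then $z\mp xu$ is a decomposable cycle of $Q$ with the same image as $z$.
\end{proof}

\begin{prop}\label{prop:golod}
For each $i$, we have $\ck_j(Q_c)=0$ for all $j\le i$ and all $c\gg0$.
\end{prop}

\begin{proof}
By induction on $i$, choose $c$ with $\ck_j(Q_c)=0$ for $j<i$. By Lemmas~\ref{lem:fiber} and~\ref{lem:tame}, the homology $H=H((Q_c)_+)$ carries tame operations $m_k$. By Lemma~\ref{lem:massey}, their values in $H_i$ span $\ck_i(Q_c)$. Such values have $k\le i+2$ and arguments of homological degree at most $i$. So they are described by finitely many tame vector-valued functions.

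By Lemma~\ref{lem:span}, there is a $c'\ge c$ such that $\ck_i(Q_c)$ is spanned by elements $m_k(h_1,\dots,h_k)$ in which some $k-1$ of the arguments have total degree at most $c'$. We claim that these elements map to zero in $H':=H((Q_{c'})_+)$.

Let $(f_k)$ be the $A_\infty$-morphism induced by $Q_c\to Q_{c'}$. An operation on a proper block of $h_1,\dots,h_k$ takes values in some $H_j$ with $j<i$, and so vanishes. The defining identity of an $A_\infty$-morphism therefore reduces to
\[
f_1m_k(h_1,\dots,h_k)=\sum_{q\ge2}\ \sum_{k_1+\dots+k_q=k}\pm\,m'_q\bigl(f_{k_1}(h_1,\dots),\dots,f_{k_q}(\dots,h_k)\bigr).
\]
In each term, one of the $q\ge2$ blocks has total degree at most $c'$. But $H'$ is zero in those degrees. This proves the claim.

By Lemma~\ref{lem:surjective}, $\ck_j(Q_{c''})=0$ for all $j\le i$ and $c''\ge c'$.
\end{proof}

\subsection{Proving Theorems~\ref{thm:main} and~\ref{thm:higher}}

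\begin{proof}
On a surface, Mumford's pullback to a resolution preserves the section ring, so we may assume $X$ smooth. If $D$ is not big, a Veronese subring of $R$ is finitely generated by Zariski's theorem \cite{Zar}, \cite[Theorem 14.19]{Bad}. Then so is $R$, by finiteness of integral closure, and all the claims are trivial. If $D$ is big, we replace it by its positive part. By Lemma~\ref{lem:frames}, we may now assume in both theorems that $R=R(X,P)$ and that $P$ has a frame.

Fix $p\ge1$. By Proposition~\ref{prop:golod}, choose $c\ge e$ with $\ck_j(Q_c)=0$ for $j<p$. Let $h_j(s)$ be the Hilbert series of $H_j((Q_c)_+)$. By Lemmas~\ref{lem:fiber} and~\ref{lem:tame}, $(1-s^\ell)h_j(s)$ is a polynomial. By Lemma~\ref{lem:models}(c), the minimal models of $R$ and $A$ have the same numbers of generators in degrees greater than $c$. Put $b_i(s)=\sum_d\beta_i(d)s^d$. Lemmas~\ref{lem:models}(a) and~\ref{lem:massey} give
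\begin{equation}\label{eq:poincare}
\sum_ib_i(s)t^i\equiv\frac{\Psi(t,s)}{1-\sum_jh_j(s)t^{j+1}}\pmod{t^{p+1}},
\end{equation}
where $\Psi\in1+t\,\bz[s][[t]]$ accounts for the finitely many generators of degree at most $c$.

It follows that $b_1-h_0$ is a polynomial, which gives (1). It also follows that
\[
(1-s^\ell)^pb_p\in\bz[s],\qquad(1-s^\ell)^{p-1}(b_p-b_1^p)\in\bz[s].
\]
If $R$ is not finitely generated, then $b_1$ has a pole at $s=1$, so $b_p$ has a pole of order $p$ there. This proves (3). Part (2) follows from the case $p=2$ and \eqref{eq:betti}.

For (4), take $c\ge e$ with $\ck_0(Q_c)=0$. We have $H_0(Q_c)=R/S_+R$, and by Lemma~\ref{lem:massey} all products of elements of positive degree vanish in this ring. So $1,y_1,y_2,\dots$ minimally generate $R$ as an $S$-module, and $y_iy_j\in S_+R$. This gives the displayed relations. Modulo these, every polynomial is $S$-linear in $1,y_1,y_2,\dots$, so the linear relations generate the rest.

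The minimal linear relations are counted by $\Tor_1^S(R,\bk)$. Let $A'$ be the Koszul complex over $A$ on the variables of $S$. Since $x_0,\dots,x_n$ lie in the image of $S_+$, we have $H(A')\cong\Tor^S(R,\bk)\otimes\bigwedge\Xi$. Both $H_0(A')$ and $H_1(A')$ have eventually periodic dimensions by Lemma~\ref{lem:tame}. Hence so does $\Tor^S_1(R,\bk)$.
\end{proof}

\section{Section Rings of Hilbert Modular Varieties}\label{sec:hilbert}

In this section $\bk=\mathbb C$ and we prove Theorem~\ref{thm:hilbert}. See \cite{AMRT,Fre} for compactifications and Fourier expansions. Since $\sum\kappa_i$ is even, we may assume $-1\in\Gamma$.

\subsection{The Ring as a Section Ring}

Choose a neat normal congruence subgroup $\Gamma'\subset\Gamma$. Let $X'$ be a smooth projective toroidal compactification of level $\Gamma'$, with simple normal crossing boundary, on which $\Gamma$ acts. Let $\omega_1,\dots,\omega_n$ be the canonical extensions of the automorphic line bundles of weight one. For $\Gamma'$ small, their direct sum is the Hodge bundle, so they are nef \cite[Theorem 5]{Kaw}.

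A multiple of $\sum\omega_i$ is the pullback of an ample bundle on the Baily--Borel compactification. So every $\omega_i$ is numerically trivial on the boundary. Moreover, $e_0\sum\omega_i-Z'$ is ample for some $e_0$ and some effective invariant boundary divisor $Z'$. Adding nef classes shows that $e_0\sum\kappa_i\omega_i-Z'$ is ample.

The divisor on $X'$ of a nonzero meromorphic form of weight $\kappa$ for $\Gamma$ is the pullback of a $\bq$-Cartier $\bq$-divisor $P$ on $X'/\Gamma$. By Koecher's principle, $R=R(X'/\Gamma,P)$. By the above, $P$ is nef and big, and its augmented base locus lies in the boundary. Away from the boundary, $X'/\Gamma$ has only finitely many singular points. So Theorem~\ref{thm:higher} applies. This proves the first assertion of Theorem~\ref{thm:hilbert}.

Take a frame on a resolution, as in Lemma~\ref{lem:frames}. Write $Z=Z_{\mathrm{ell}}+\sum_cZ_c$, where $Z_c$ lies over the cusp $c$ and $Z_{\mathrm{ell}}$ lies over the interior singular points. Every prime divisor over $c$ occurs in $Z_c$, because $B$ is ample on it and $P$ is numerically trivial on it.

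\subsection{Finding the Generators}

Now assume the injectivity hypothesis. Move a cusp $c$ to $\infty$ and write $q^\nu=\exp(2\pi i\operatorname{tr}\nu z)$. A matrix $\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$ in the stabilizer has image $\epsilon=a^2$ in $U_c$. It acts in weight $d\kappa$ by
\[
q^\nu\longmapsto\chi(\epsilon)^d\,\zeta(\epsilon,\nu)\,q^{\epsilon\nu},\qquad\chi(\epsilon)=\textstyle\prod_ia_i^{\kappa_i},\quad\zeta(\epsilon,\nu)=\exp(2\pi i\operatorname{tr}ab\nu).
\]
The character $\chi$ is injective, so forms of weight $d\kappa$ with $d>0$ have no constant term. For $\nu\in\Lambda_c$, the series
\[
\theta_{\nu,d}:=\sum_{\epsilon\in U_c}\chi(\epsilon)^d\,\zeta(\epsilon,\nu)\,q^{\epsilon\nu}
\]
converges and defines a holomorphic section of $L_d$ near $Z_c$.

A boundary component of $X'$ over $c$ corresponds to a totally positive vector $\rho$. The order of a form along it is the least value of $\operatorname{tr}\nu\rho$ among the indices $\nu$ that occur, whatever the weight. The vectors $\rho$ form finitely many orbits. This gives two facts, both uniform in $d>0$.
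\begin{enumerate}
\item[(i)] There is a finite union $\Sigma_c\subset\Lambda_c$ of orbits such that a local section of $L_d$ whose coefficients vanish on $\Sigma_c$ restricts to zero on $wZ_c$.
\item[(ii)] Given finitely many orbits, there is a $j$ such that the coefficients on these orbits depend only on the restriction to $jZ_c$.
\end{enumerate}

Elements of $R_+^2$ have zero coefficients at all indecomposable indices. By (ii) and \eqref{eq:vanishing}, applied to the series $\theta_{\nu,d}$, the coefficients at representatives of any finite set of orbits can be prescribed freely in $R_d$ for $d\gg0$. Since $g(d)$ is bounded, there are finitely many indecomposable orbits. It remains to show that, for $d\gg0$, a form whose indecomposable coefficients all vanish lies in $R_+^2$.

By Proposition~\ref{prop:small} we may work in
\[
(R/J^w)_d=H^0(wZ_{\mathrm{ell}},L_d)\oplus\bigoplus_cH^0(wZ_c,L_d).
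\]
Let $I_d$ be the image of $R_+^2$ in this space. By \eqref{eq:vanishing}, $I_d$ contains every degree $d$ product of two elements of degree at least $we$ supported on one summand. A multiple of $P$ is trivial near $Z_{\mathrm{ell}}$, so $I_d$ contains the first summand for $d\gg0$, by Lemma~\ref{lem:unit}. By (i), it now suffices to show that $\theta_{\nu+\mu,d}\in I_d$ for fixed $\nu,\mu\in\Lambda_c$ and $d\gg0$.

Expanding the product gives
\begin{equation}\label{eq:theta}
\theta_{\nu,d-j}\,\theta_{\mu,j}=\sum_{\epsilon\in U_c}\chi(\epsilon)^j\,\zeta(\epsilon,\mu)\,\theta_{\nu+\epsilon\mu,d}.
\end{equation}
An element of $\Lambda_c$ is a sum of two others in only finitely many ways, and $U_c$ acts freely. So only finitely many $\epsilon$ have $\nu+\epsilon\mu\in\Sigma_c$. List them, together with $\epsilon=1$, as $\epsilon_1,\dots,\epsilon_h$. The list is independent of $d$ and $j$, and all other terms of \eqref{eq:theta} vanish on $wZ_c$.

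For $d\ge2we+h$ and $we\le j<we+h$, the left side of \eqref{eq:theta} lies in $I_d$. The numbers $\chi(\epsilon_i)$ are distinct and nonzero, so the Vandermonde matrix $(\chi(\epsilon_i)^j)$ is invertible. Hence each $\theta_{\nu+\epsilon_i\mu,d}$ lies in $I_d$, and in particular $\theta_{\nu+\mu,d}$ does. This completes the proof of Theorem~\ref{thm:hilbert}.\qed

\section{Further Questions}\label{sec:questions}

The proof of Theorem~\ref{thm:main} does not bound the degree at which periodicity begins, because \eqref{eq:density} is not effective. Example~\ref{eg:cubic} shows that this degree is not bounded by numerical data.

\begin{question}
For a surface and divisor given over a number field, can this degree be computed?
\end{question}

Theorem~\ref{thm:higher} does not cover all nef and big divisors on threefolds, since $P$ may be numerically nontrivial on a surface in its augmented base locus.

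\begin{question}
Is $g(d)$ eventually quasi-polynomial for every nef and big divisor on a smooth complex projective threefold?
\end{question}

\end{document}
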